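\documentclass[11pt]{article}
\usepackage{latexsym,amssymb,amsmath,amsthm,enumerate,geometry,cite,float}
\usepackage{tikz}
\usepackage{setspace}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\newcommand{\diss}{{\rm diss}}
\allowdisplaybreaks

\begin{document}
\onehalfspace

\title{Sharp relations between independence, dissociation,\\ and induced subgraphs of bounded degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\alpha_k(G)$ be the largest order of an induced subgraph of $G$ with maximum degree at most $k$,
so that $\alpha_0$ is the independence number $\alpha$ and $\alpha_1$ is the dissociation number $\diss$.
Bock, Pardey, Penso, and Rautenbach proved $5\alpha(G)\geq 3\diss(G)$ for connected cubic graphs $G\neq K_4$.
We extend this to a bound on $\alpha_k/\alpha$ for regular graphs
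that is sharp for every degree, every $k$, and every bound on the chromatic number.
In particular, $(3\Delta-4)\alpha(G)\geq (2\Delta-3)\diss(G)$ for $3$-colorable $\Delta$-regular graphs.
Answering a question of the same authors, we show that the cubic extremal graphs are NP-hard to recognize.
We disprove their conjecture on connected triangle-free subcubic graphs
and establish the sharp bound $12\alpha(G)\geq 7\diss(G)-2$.
For triangle-free $\Delta$-regular graphs, we improve their lower bound $\frac12+\Omega(2^{-\Delta})$ on $\alpha/\diss$
to $\frac12+\Omega(\Delta^{-2})$, and show that this order is optimal.\\[3mm]
{\bf Keywords:} Dissociation set, independent set, regular graph, triangle-free graph
\end{abstract}

\section{Introduction}

Graphs are finite and simple unless they are called multigraphs.
For a graph $G$ and an integer $k\geq 0$, let $\alpha_k(G)$ be the largest size of a set $D$ of vertices
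such that $G[D]$ has maximum degree at most $k$.
Thus $\alpha_0(G)$ is the independence number $\alpha(G)$.
For $k=1$, such a set $D$ is called a {\it dissociation set}, and $\alpha_1(G)$ is the {\it dissociation number} $\diss(G)$.
Computing this parameter is NP-hard already for bipartite graphs \cite{ya};
for recent bounds and their extremal graphs, see \cite{bppr3,li}.
Coloring $G[D]$ greedily gives
\begin{equation}\label{etriv}
\alpha_k(G)\leq (k+1)\alpha(G).
\end{equation}
For $k=1$, deciding whether equality holds in (\ref{etriv}) is NP-hard \cite{bppr2}.

Bock, Pardey, Penso, and Rautenbach \cite{bppr} investigated when the case $k=1$ of (\ref{etriv}) can be improved.
Their main theorem says that
\begin{equation}\label{ecubic}
\alpha(G)\geq \frac35\diss(G)\quad\mbox{for every connected cubic graph $G\neq K_4$.}
\end{equation}
They characterized the infinitely many graphs with equality in (\ref{ecubic}).
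They also constructed connected $\Delta$-regular graphs with $2\alpha(G)=\diss(G)$ for every $\Delta\geq 4$,
which makes (\ref{ecubic}) look like a peculiarity of degree $3$.
Our main result shows that it is one case of a sharp inequality that holds for all degrees and all $k$.
For $k<\Delta$, let
\begin{equation}\label{erho}
\rho(\Delta,k,c)=\min\left\{\frac{c(\Delta-2j)+j(j+1)}{2\Delta-2j-k}:\ j\in\left\{0,1,\ldots,\lfloor \Delta/2\rfloor\right\}\right\}.
\end{equation}

\begin{theorem}\label{tmain}
Let $\Delta$, $k$, and $c$ be integers with $1\leq k<\Delta$ and $2\leq c\leq \min\{\Delta,2k+2\}$.
If $G$ is a $\Delta$-regular graph of order $n$ with $\alpha(G)\geq n/c$, in particular, if $G$ is $\Delta$-regular and $c$-colorable, then
$$\alpha_k(G)\leq \rho(\Delta,k,c)\,\alpha(G).$$
Equality holds for infinitely many connected $c$-colorable $\Delta$-regular graphs.
Moreover, $\rho(\Delta,k,c)\leq k+1$, with equality if and only if $c=2k+2$.
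\end{theorem}

The upper bound on $c$ is no real restriction.
By Brooks' theorem \cite{br}, $\Delta$ colors suffice for every connected $\Delta$-regular graph
other than a complete graph or an odd cycle,
and (\ref{etriv}) is attained as soon as $c=2k+2$.
We single out two cases. Each of them contains (\ref{ecubic}).

\begin{corollary}\label{cmain}
Let $G$ be a $\Delta$-regular graph with $\Delta\geq 3$.
\begin{enumerate}[(i)]
\item If $G$ is $3$-colorable, then $\displaystyle\alpha(G)\geq \frac{2\Delta-3}{3\Delta-4}\diss(G)$.
\item If $G$ is connected, $G\neq K_{\Delta+1}$, and $1\leq k<\Delta$, then
$$\alpha(G)\geq \max\left\{\frac{1}{k+1},\frac{k+2}{k^2+k+\Delta}\right\}\alpha_k(G).$$
\end{enumerate}
For every choice of the parameters, both bounds are attained by infinitely many connected graphs.
\end{corollary}

At the end of \cite{bppr}, it is left open whether the characterization of the extremal graphs for (\ref{ecubic})
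yields a polynomial time recognition algorithm. Unless P${}={}$NP, there is no such algorithm.

\begin{theorem}\label{thard}
It is NP-hard to decide whether a given connected claw-free cubic graph $G$ satisfies $\alpha(G)=\frac35\diss(G)$.
\end{theorem}

Next, we drop regularity.
Conjecture 5 in \cite{bppr} states that $\alpha(G)\geq \frac58\diss(G)-\frac14$
for every connected triangle-free subcubic graph $G$,
and this is proved there for bipartite graphs and for cubic graphs.
The graph in Figure \ref{fig1} is a counterexample.

\begin{figure}[H]
\begin{center}
\begin{tikzpicture}[scale=0.9]
\draw (0,1.6)--(0.9,1)--(0.55,0)--(-0.55,0)--(-0.9,1)--cycle;
\draw (0.9,1)--(3.1,1);
\draw (-0.9,1)--(-3.1,1);
\foreach \x/\y in {0/1.6,0.9/1,0.55/0,-0.55/0,-0.9/1,2/1,3.1/1,-2/1,-3.1/1}
  {\fill (\x,\y) circle (2pt);}
\foreach \x/\y in {0/1.6,0.55/0,-0.55/0,2/1,3.1/1,-2/1,-3.1/1}
  {\draw (\x,\y) circle (4.5pt);}
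\end{tikzpicture}
\end{center}
\caption{A graph with a dissociation set of size $7$ and independence number $4<\frac58\cdot 7-\frac14$.}\label{fig1}
\end{figure}

No change of the additive constant repairs the conjecture, because the correct factor is $\frac{7}{12}$.
We prove this in a form that covers all connected subcubic graphs.
Let $t(G)$ be the maximum number of vertex-disjoint triangles in $G$.

\begin{theorem}\label{tsub}
If $G$ is a connected subcubic graph, then
$$\alpha(G)\geq \frac{7}{12}\diss(G)-\frac{t(G)+1}{6}.$$
For every $t\geq 0$, equality holds for infinitely many connected subcubic graphs $G$ with $t(G)=t$.
\end{theorem}

Finally, Theorem 4 in \cite{bppr} gives $\alpha(G)\geq \frac12(1+\varepsilon_\Delta)\diss(G)$
for triangle-free $\Delta$-regular graphs with $\Delta\geq 3$, where
$\varepsilon_\Delta=\frac{\Delta^2-1}{2^\Delta\Delta^2+\Delta^2-1}<2^{-\Delta}$.
We improve this for every $\Delta\geq 3$ and determine the true order of the gain over (\ref{etriv}).

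\begin{theorem}\label{ttf}
If $G$ is a triangle-free $\Delta$-regular graph with $\Delta\geq 3$, then
$$\alpha(G)\geq \frac12\left(1+\frac{1}{\Delta^2-\Delta+2}\right)\diss(G).$$
Conversely, there is a constant $C$ such that, for every $\Delta\geq 3$,
some connected triangle-free $\Delta$-regular graph $G$ satisfies
$\alpha(G)\leq \frac12\left(1+\frac{C}{\Delta^2}\right)\diss(G)$.
\end{theorem}

The second statement is the harder one.
Our graphs are built from the points and lines of an affine plane of prime order,
and their analysis relies on an incidence bound of Stevens and de Zeeuw \cite{sz}.

\section{Proofs}

The constructions for Theorems \ref{tmain} and \ref{ttf} first produce multigraphs,
in which parallel edges and loops are allowed and a loop adds $2$ to the degree.
We turn them into graphs by a standard voltage lift, cf.~\cite{gt}.

\begin{lemma}\label{llift}
Let $G_0$ be a $c$-colorable graph, where $c\geq 2$,
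and let the $\Delta$-regular multigraph $G^+$ arise from $G_0$ by adding new edges.
Let $D$ be a set of vertices such that $G^+[D]$ has maximum degree at most $k$.
For every sufficiently large multiple $M$ of $c$, there is a $c$-colorable $\Delta$-regular graph $G_M$ with the following properties.
\begin{enumerate}[(i)]
\item $\alpha(G_M)\leq M\alpha(G_0)$ and $\alpha_k(G_M)\geq M|D|$.
\item If $G_0$ is triangle-free, then so is $G_M$.
\item If some cycle of $G^+$, possibly of length $1$ or $2$, uses a new edge,
then the largest order of a component of $G_M$ tends to infinity with $M$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix a proper coloring $\varphi:V(G_0)\to\mathbb{Z}_c$ and an orientation of $G^+$.
Let $\gamma(e)=0$ for $e\in E(G_0)$, and let $e_1,\ldots,e_r$ be the new edges.
If $e_i$ is directed from $u$ to $v$, then choose $\gamma(e_i)\in\{10^i,10^i+1\}$
such that $\varphi(u)\not\equiv \varphi(v)+\gamma(e_i)\pmod c$. Note that
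\begin{equation}\label{egamma}
\gamma(e_i)>3\sum_{j<i}\gamma(e_j).
\end{equation}
Let $G_M$ have vertex set $V(G_0)\times\mathbb{Z}_M$.
For every edge $e$ of $G^+$, directed from $u$ to $v$, and every $z\in\mathbb{Z}_M$,
add a copy of $e$ from $(u,z)$ to $(v,z+\gamma(e))$.
Then $G_M$ is $\Delta$-regular, the map $(v,z)\mapsto \varphi(v)+z \bmod c$ is a proper coloring,
and $D\times \mathbb{Z}_M$ induces a subgraph of maximum degree at most $k$.
Since $M$ disjoint copies of $G_0$ form a spanning subgraph of $G_M$, we obtain (i).

Consider a cycle of length at most $3$ in $G_M$ and the corresponding closed walk in $G^+$.
Any two edges of the cycle are consecutive,
and every vertex of $G_M$ is the head of at most one copy of a given edge and the tail of at most one.
So the walk uses no edge in both directions.
Hence, $\sum_i\varepsilon_i\gamma(e_i)\equiv 0\pmod M$ for integers $\varepsilon_i$
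such that $|\varepsilon_i|\leq 3$ is the number of times the walk uses $e_i$.
For large $M$, this sum equals $0$, and (\ref{egamma}) forces $\varepsilon_i=0$ for all $i$.
Thus, the cycle lies in a copy of $G_0$. This shows that $G_M$ is simple and that (ii) holds.

For a cycle as in (iii), the signed sum $g$ of $\gamma$ along the cycle is a nonzero integer by (\ref{egamma}).
If $v$ is a vertex of the cycle, then $(v,z)$ and $(v,z+g)$ lie in the same component for every $z$.
Hence, some component has at least $M/|g|$ vertices.
\end{proof}

The inequality in Theorem \ref{tmain} is obtained as (\ref{ecubic}) is in \cite{bppr},
by counting the edges between an optimal set and its complement.
In \cite{bppr}, the complement is arranged to be a dissociation set.
In place of this structural step, we use the following well known linear form of Tur\'an's theorem.

\begin{lemma}\label{lturan}
If $F$ is a graph and $j\geq 0$ is an integer, then $2|E(F)|\geq 2j|V(F)|-j(j+1)\alpha(F)$.
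\end{lemma}
\begin{proof}
Partition $V(F)$ into sets $I_1,I_2,\ldots$ by repeatedly removing a maximum independent set.
Every vertex in $I_i$ has a neighbor in each of $I_1,\ldots,I_{i-1}$. Hence,
$$|E(F)|\geq \sum_i(i-1)|I_i|\geq j|V(F)|-\sum_{i\leq j}(j+1-i)|I_i|\geq j|V(F)|-\binom{j+1}{2}\alpha(F).$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{tmain}]
Let $D$ be a set of $\alpha_k(G)$ vertices such that $G[D]$ has maximum degree at most $k$, and let $R=V(G)\setminus D$.
For $0\leq j\leq \Delta/2$, counting the edges between $D$ and $R$ and applying Lemma \ref{lturan} to $G[R]$ gives
$$(\Delta-k)|D|\leq \Delta|R|-2|E(G[R])|\leq (\Delta-2j)|R|+j(j+1)\alpha(G).$$
Since $|R|\leq c\,\alpha(G)-|D|$ and $\Delta-2j\geq 0$, it follows that
$$(2\Delta-2j-k)|D|\leq \big(c(\Delta-2j)+j(j+1)\big)\alpha(G),$$
which proves the stated inequality.

\medskip

Next, we locate $\rho=\rho(\Delta,k,c)$. For real $z$, let
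$$h_j(z)=(\Delta-2j)z+j(j+1)\quad\mbox{and}\quad h(z)=\min\{h_j(z):0\leq j\leq \lfloor\Delta/2\rfloor\}.$$
Since $h_j(z)-h_{j-1}(z)=2(j-z)$, we have $h=h_j$ on $[j,j+1]$.
In particular, $h(i)=i(\Delta+1-i)$ for all integers $i$ with $0\leq i\leq \lfloor\Delta/2\rfloor+1$.
The fraction with index $j$ in (\ref{erho}) is the zero of the strictly decreasing function $x\mapsto h_j(c-x)-(\Delta-k)x$.
Therefore, $y=c-\rho$ is the unique zero of the strictly increasing function
$$\psi(z)=h(z)-(\Delta-k)(c-z),$$
that is,
\begin{equation}\label{ebal}
h(y)=(\Delta-k)\rho.
\end{equation}
Let $b=\min\{k+1,\Delta-k\}$. As $b\leq (\Delta+1)/2$, the function $h$ increases strictly on $[0,b]$,
from $h(0)=0$ to $h(b)=(k+1)(\Delta-k)$.
We have $\psi(0)<0$ and
$$\psi(b)=(\Delta-k)(k+1+b-c)=(\Delta-k)\big(\min\{2k+2,\Delta+1\}-c\big)\geq 0,$$
with equality if and only if $c=2k+2$.
Hence, $0<y\leq b$, and (\ref{ebal}) gives $0<\rho\leq k+1$, where $\rho=k+1$ if and only if $c=2k+2$.

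\medskip

It remains to construct the extremal graphs.
By the above, every $i\in\{\lfloor y\rfloor,\lceil y\rceil\}$ satisfies
\begin{equation}\label{erange}
0\leq i\leq b\leq \Delta-k\quad\mbox{and}\quad 0\leq c-i\leq k+1.
\end{equation}
Since $y$ is rational, there are $i_1,\ldots,i_N\in\{\lfloor y\rfloor,\lceil y\rceil\}$ with average $y$
such that each value occurs an even number of times.
Let $G_0$ be the disjoint union of $N$ cliques of order $c$.
Put $i_s$ vertices of the $s$-th clique into a set $R$ and its other $c-i_s$ vertices into a set $D$.
Then $\alpha(G_0)=N$ and $|D|=\rho N$.
We attach half-edges to the vertices of the $s$-th clique as follows.
\begin{itemize}
\item Every vertex in $D$ receives $k+1-(c-i_s)$ red and $\Delta-k-i_s$ blue half-edges.
\item Every vertex in $R$ receives $\Delta+1-c$ green half-edges.
\end{itemize}
These numbers are nonnegative by (\ref{erange}), and every vertex receives $\Delta+1-c$ half-edges in total.
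The number of red half-edges is even.
Since $h$ is affine on $[\lfloor y\rfloor,\lceil y\rceil]$,
the number of green half-edges minus the number of blue ones is
\begin{align*}
\sum_{s=1}^N\Big(i_s(\Delta+1-c)-(c-i_s)(\Delta-k-i_s)\Big)
&=\sum_{s=1}^N\Big(h(i_s)-(\Delta-k)(c-i_s)\Big)\\
&=N\big(h(y)-(\Delta-k)\rho\big)\stackrel{(\ref{ebal})}{=}0.
\end{align*}
Pair the red half-edges with each other, and pair the blue ones with the green ones.
The resulting multigraph $G^+$ is $\Delta$-regular, and $G^+[D]$ is $k$-regular.
Every clique carries at least two half-edges, so some cycle of $G^+$ uses a new edge.

The graphs $G_M$ from Lemma \ref{llift} satisfy $\alpha_k(G_M)\geq \rho MN\geq \rho\,\alpha(G_M)$.
Both parameters are additive over components,
and every component $G'$ of $G_M$ satisfies $\alpha_k(G')\leq \rho\,\alpha(G')$ by the first part of the proof.
Hence, every component is extremal.
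By Lemma \ref{llift}(iii), this yields infinitely many connected extremal graphs.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cmain}]
If the fraction $x$ with index $j$ in (\ref{erho}) satisfies $j\leq c-x\leq j+1$,
then $\psi(c-x)=0$ in the previous proof, and so $x=\rho(\Delta,k,c)$.

For (i), let $k=1$, $c=3$, and $j=1$. Then $x=\frac{3\Delta-4}{2\Delta-3}$ and $1\leq 3-x\leq 2$.

For (ii) with $\Delta\leq 2k+2$, Brooks' theorem allows us to take $c=\Delta$. The index $j=\Delta-k-1$ gives
$x=\frac{k^2+k+\Delta}{k+2}=k+\frac{\Delta-k}{k+2}\in[k,k+1]$, and so $j\leq c-x\leq j+1$.
For $\Delta>2k+2$, the bound in (ii) is (\ref{etriv}), and Theorem \ref{tmain} with $c=2k+2$ provides the extremal graphs.
\end{proof}

We turn to the hardness result.
Theorem 8 in \cite{bppr} describes the extremal graphs for (\ref{ecubic})
in terms of a matching and an orientation in an auxiliary multigraph.
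Claim \ref{csol} below is an easy special case of that description, and we include a direct proof of it.

\begin{proof}[Proof of Theorem \ref{thard}]
Let $H$ be a connected cubic multigraph of order $N$ without loops,
and let $G$ arise from $H$ by expanding every vertex into a triangle.
Then $G$ is a connected claw-free cubic graph, and the edges of $H$ form a perfect matching of $G$.
By Brooks' theorem, $\alpha(G)=N$.
A {\it solution} of $H$ is a matching $M$ in $H$ together with an orientation of the edges outside $M$
such that the vertices covered by $M$ have outdegree $0$ and all other vertices have outdegree $2$.

\begin{claim}\label{csol}
$\alpha(G)=\frac35\diss(G)$ if and only if $H$ has a solution.
\end{claim}
\begin{proof}[Proof of Claim \ref{csol}]
Given a solution, counting the edges of $H$ yields $3N/2=|M|+2(N-2|M|)$, that is, $|M|=N/6$.
In $G$, the ends of the edges in $M$ and the tails of the oriented edges form a dissociation set
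of size $2|M|+2(N-2|M|)=5N/3$. So equality holds in (\ref{ecubic}).

Conversely, let $D$ be a dissociation set in $G$ of size $5N/3$,
and let $N_i$ of the $N$ triangles contain exactly $i$ vertices of $D$.
Then $|D|=N-N_0+N_2$, and so $N_2=2N/3+N_0$.
Let $D'$ consist of the $2N_2$ vertices of $D$ that share their triangle with another vertex of $D$.
The edges of $H$ match $D'$ into $V(G)\setminus D$, which has size $4N/3$.
Hence, $N_0=0$, and $D'$ is matched onto $V(G)\setminus D$.
Orient these edges away from $D'$.
The remaining edges of $H$ pair up the vertices of $D\setminus D'$, and taking them as $M$ gives a solution.
\end{proof}

We reduce from the following problem, which is NP-complete \cite{go}.
We are given a set $X$ and a family ${\cal S}$ of $3$-element subsets of $X$
such that every element lies in exactly three sets of ${\cal S}$.
The question is whether there is an {\it exact cover}, that is, a subfamily of ${\cal S}$ that partitions $X$.

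Take a vertex for every element of $X$ and a path $a_Sb_Sc_S$ for every $S\in{\cal S}$.
Join $a_S$ to two elements of $S$, and join $b_S$ to the third.
Take two disjoint copies of this graph and, for every $S$, join the two copies of $c_S$ by two parallel edges.
The result is cubic.
The edges incident with elements and the edges $b_Sc_S$, in both copies, are called {\it links}.
We enumerate them as $f_1,\ldots,f_L$ and read indices modulo $L$.
For every $i$, subdivide $f_i$ with two vertices $w_i$ and $w_i'$,
and add four vertices $y_i,z_i,z_i',z_i''$, the edges
$$y_iw_i',\quad y_iw_{i+1},\quad y_iz_i,\quad z_iz_i',\quad z_iz_i'',$$
and two parallel edges between $z_i'$ and $z_i''$.
This yields, in polynomial time, a connected cubic multigraph $H$ without loops.
By Claim \ref{csol}, it suffices to show that $H$ has a solution if and only if there is an exact cover.

Consider a solution of $H$.
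Every uncovered vertex has indegree $1$, and no edge outside $M$ joins two covered vertices.
In particular, $M$ contains none of the parallel edges.
If $z_iz_i'\in M$, then $z_i''$ has outdegree $3$, which is impossible.
By symmetry, $z_i'$ and $z_i''$ are both uncovered.
Together they need four outgoing edges and are incident with only four edges, so both send an edge to $z_i$.
Thus, $z_i$ is covered, and $y_iz_i\in M$.
It follows that all vertices $w_i$ and $w_i'$ are uncovered and send an edge to some $y_j$.
Consequently, every subdivided link is a directed path, and the elements and the vertices $c_S$ are uncovered.
The two copies of $c_S$ need four outgoing edges, so their links are directed towards the copies of $b_S$.

Now consider only the first copy.
If $a_Sb_S\in M$, then the three links between $\{a_S,b_S\}$ and the elements of $S$ are directed away from the elements.
Otherwise, $a_S$ and $b_S$ are uncovered and need four outgoing edges, so all three links are directed towards the elements.
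Since every element has indegree $1$, the sets $S$ with $a_Sb_S\notin M$ form an exact cover.

Conversely, given an exact cover, let $M$ consist of all edges $y_iz_i$
and both copies of $a_Sb_S$ for every $S$ outside the cover.
Orient the remaining edges $a_Sb_S$ towards $a_S$, orient every pair of parallel edges in opposite directions,
and orient all other edges as described above. This is a solution.
\end{proof}

For Theorem \ref{tsub}, we prove a stronger statement in which vertices of small degree carry extra weight.
Strengthenings of this kind, combined with a reduction to critical graphs,
are familiar from work on the independence ratio \cite{cgj,ht},
and $t(G)$ occurs as a correction term in \cite{hlr}, for instance.
Our weights also depend on the dissociation set.
A graph is {\it critical} if the removal of any edge increases its independence number.
We use the standard fact that a connected critical graph of order at least $3$ is $2$-connected, see \cite[Section 2]{cgj}.

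\begin{proof}[Proof of Theorem \ref{tsub}]
For a subcubic graph $G$ with a dissociation set $D$, let the {\it weight} of a vertex $v$ be
$$\begin{cases}
2(3-d_G(v)), & \mbox{if $v\notin D$,}\\
8, & \mbox{if $v\in D$, $v$ has no neighbor in $D$, and $d_G(v)\leq 2$,}\\
7, & \mbox{otherwise,}
\end{cases}$$
and let $w(G)$ be the total weight.
In a subgraph $G'$, weights are computed with respect to $G'$ and $D\cap V(G')$.
The removal of an edge lowers no weight.
It raises the weight of each of its ends outside $D$ by $2$, and, if both ends lie in $D$, it raises both weights by $1$.
So the total weight grows by at least $2$.

Let $\kappa(G)$ be the number of components of $G$. Since $w(G)\geq 7|D|$, it suffices to show
\begin{equation}\label{eweight}
w(G)\leq 12\alpha(G)+2t(G)+2\kappa(G).
\end{equation}
Let $(G,D)$ be a counterexample for which $|V(G)|+|E(G)|$ is minimum.
All terms are additive over components, so $G$ is connected.
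Since $w(K_1)\leq 8$ and $w(K_2)\leq 14$, the order of $G$ is at least $3$.
If $\alpha(G-e)=\alpha(G)$ for some edge $e$,
then removing $e$ increases the left side of (\ref{eweight}) by at least $2$ and the right side by at most $2$,
which gives a smaller counterexample.
Hence, $G$ is critical, and therefore $2$-connected.

\begin{claim}\label{cR}
Every vertex $u$ outside $D$ has exactly two neighbors. They lie in $D$ and are not adjacent.
\end{claim}
\begin{proof}[Proof of Claim \ref{cR}]
The graph $G-u$ is connected, so removing $u$ does not increase the right side of (\ref{eweight}).
By minimality, $w(G-u)<w(G)$.
This excludes that $u$ has degree $3$, and also that $u$ has degree $2$ and a neighbor outside $D$.
Thus, $u$ has exactly two neighbors $v$ and $v'$, both in $D$.

Suppose that $v$ and $v'$ are adjacent.
If they have a second common neighbor, then it lies outside $D$ and therefore has degree $2$.
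In this case, $G$ is $K_4$ minus an edge, and $w(G)=18<12\alpha(G)$, a contradiction.
Otherwise, no other triangle meets $\{u,v,v'\}$, because intersecting triangles in a subcubic graph share an edge.
Now $t(G-u)=t(G)-1$ and $w(G-u)\geq w(G)-2$, so $G-u$ is a smaller counterexample.
\end{proof}

\begin{claim}\label{cD}
$G$ has no vertex of degree $3$.
\end{claim}
\begin{proof}[Proof of Claim \ref{cD}]
Suppose that $v$ has degree $3$. By Claim \ref{cR}, we have $v\in D$, and so $v$ has a neighbor $u\notin D$.
The other neighbor $v'$ of $u$ lies in $D$ and is not adjacent to $v$.
The graph $G'=G-\{u,v,v'\}$ satisfies $\alpha(G')\leq \alpha(G)-1$.

For $x\in\{v,v'\}$, let $\lambda(x)$ be the weight of $x$ in $G$
minus the weight that the vertices of $G'$ gain from the removal of their edges to $x$.
The following table gives upper bounds on $\lambda(x)$.
\begin{center}
\begin{tabular}{c|cc}
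 & $x$ has a neighbor in $D$ & $x$ has no neighbor in $D$\\ \hline
$d_G(x)=3$ & $7-1-2=4$ & $7-2-2=3$\\
$d_G(x)=2$ & $7-1=6$ & $8-2=6$
\end{tabular}
\end{center}
We have $w(G)=w(G')+2+\lambda(v)+\lambda(v')$.
Exactly $d_G(v')+1$ edges join $\{u,v,v'\}$ to $G'$,
and every component of $G'$ receives at least two of them, because $G$ has no bridge.
If $d_G(v')=3$, then $w(G)\leq w(G')+10$ and $\kappa(G')\leq 2$.
If $d_G(v')=2$, then $w(G)\leq w(G')+12$ and $\kappa(G')=1$.
In both cases, (\ref{eweight}) for $G'$ gives
$$w(G)\leq 12\alpha(G')+2t(G')+14\leq 12\alpha(G)+2t(G)+2,$$
a contradiction.
\end{proof}

By the two claims, $G$ is a cycle of length $n\geq 4$, and $V(G)\setminus D$ is independent.
Let $G[D]$ have $r$ isolated vertices and $q$ edges.
Then $|V(G)\setminus D|=r+q$ and $n=2r+3q$, which implies $r+q\geq 2$. Now
$$w(G)=10r+16q\leq 12r+18q-4=6(n-1)+2\leq 12\alpha(G)+2.$$
This contradiction proves (\ref{eweight}).

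\medskip

To obtain extremal graphs, start from $K_2$ with both vertices in $D$, and apply the following two operations.
In each of them, $v$ is a vertex of $D$ of degree at most $2$.
Both operations create such vertices, so one is always available.
\begin{itemize}
\item Add two $5$-cycles $a_1\ldots a_5a_1$ and $b_1\ldots b_5b_1$ and the edges $a_1b_1$ and $a_2v$.
For each of $a_5$, $b_2$, and $b_5$, add a copy of $K_2$ and join one of its ends to that vertex.
Put all new vertices except $a_2,a_5,b_2,b_5$ into $D$.
\item Add a triangle, join one of its vertices to $v$, and put the other two into $D$.
\end{itemize}
The graph stays connected and subcubic, and $D$ stays a dissociation set.
After $s$ operations of the first kind and $t$ of the second kind, we have
$t(G)=t$, $|D|=2+12s+2t$, and $\alpha(G)\leq 1+7s+t=\frac{7}{12}|D|-\frac{t+1}{6}$.
Hence, $G$ is extremal for every $s$.
\end{proof}

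The construction for Theorem \ref{ttf} needs a geometric lemma.
For a prime $p$, let ${\cal L}$ be the set of the $p(p-1)$ lines in $\mathbb{F}_p^2$ that are neither horizontal nor vertical.
Let $e_1=(1,0)$ and $e_2=(0,1)$.
For $T\subseteq \mathbb{F}_p^2$ and $e\in\{e_1,e_2\}$,
let ${\cal L}_e(T)$ be the set of lines in ${\cal L}$ that meet both $T$ and $T+e$.

We use the following case of \cite[Theorem 3]{sz}:
there are absolute constants $c_1,C_1>0$ such that any $N$ points and $N$ lines in $\mathbb{F}_p^2$
with $2\leq N\leq c_1p^{15/11}$ determine at most $C_1N^{22/15}$ incidences.
For small sets $T$, the next proof is a variant of the dichotomy in Beck's theorem, cf.~\cite{be,sz}.
For large sets, it is a standard second moment count.

\begin{lemma}\label{linc}
There is a constant $s_0$ such that, for every prime $p\geq s_0$ and every $T\subseteq\mathbb{F}_p^2$ with $|T|\geq s_0$,
$$|{\cal L}_{e_1}(T)|+|{\cal L}_{e_2}(T)|\geq \min\{8|T|,p^2\}.$$
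\end{lemma}
\begin{proof}
Choose $s_0\geq 64$ such that $64x\leq c_1x^{15/11}$ and $x(\sqrt{x}/4-2)>C_1(8x)^{22/15}$ for all $x\geq s_0$.
This is possible because $22/15<3/2$. Let $s=|T|$.

First, let $s\geq 8p$. Summing over the $p^2$ non-vertical lines $\ell$, we have
$\sum_\ell|\ell\cap T|=sp$ and $\sum_\ell|\ell\cap T|(|\ell\cap T|-1)\leq s(s-1)$. Hence,
$$\sum_\ell\left(|\ell\cap T|-\frac{s}{p}\right)^2=\sum_\ell|\ell\cap T|^2-s^2\leq sp.$$
So at most $p^3/s\leq p^2/8$ non-vertical lines miss $T$, and the same holds for $T+e$.
This gives $|{\cal L}_e(T)|\geq p^2-p-p^2/4\geq p^2/2$ for both choices of $e$.

Next, suppose that some line $\ell_0$ contains $u\geq 4\sqrt{s}$ points of $T$.
Choose $e\in\{e_1,e_2\}$ not parallel to $\ell_0$.
The lines $\ell_0$ and $\ell_0+e$ are disjoint,
so the $u^2$ lines that join a point of $T\cap\ell_0$ to a point of $(T\cap \ell_0)+e$ are distinct.
At most $2u$ of them are horizontal or vertical. Thus, $|{\cal L}_e(T)|\geq u^2-2u\geq u^2/2\geq 8s$.

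Finally, suppose that $s<8p$ and that every line contains fewer than $4\sqrt{s}$ points of $T$, and hence also of $T+e_1$.
For $P\in T$, more than $s-8\sqrt{s}$ points of $T+e_1$ lie on neither the horizontal nor the vertical line through $P$.
Therefore, $P$ lies on at least $\sqrt{s}/4-2$ lines of ${\cal L}_{e_1}(T)$.
If $|{\cal L}_{e_1}(T)|<8s$, then we extend $T$ and ${\cal L}_{e_1}(T)$ to exactly $N=8s<64p$ points and lines.
The incidence bound now gives $s(\sqrt{s}/4-2)\leq C_1(8s)^{22/15}$, contrary to the choice of $s_0$.
\end{proof}

Like the proof of Theorem 4 in \cite{bppr}, our proof of the lower bound selects one end of every edge inside a dissociation set
and combines this with the Caro--Wei bound \cite{ca,we}.
In \cite{bppr}, the ends are selected first and at random, which causes the exponential loss. We select them last.

\begin{proof}[Proof of Theorem \ref{ttf}]
Let $D$ be a maximum dissociation set in $G$, and let $R=V(G)\setminus D$.
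Counting the edges between these sets gives $\Delta|R|\geq(\Delta-1)|D|$.
Let $G[D]$ have $q$ edges, and let $D_0$ be the set of its isolated vertices, so that $|D|=|D_0|+2q$.

Let $K$ be the graph on $R\cup D_0$ in which distinct vertices $u$ and $v$ are adjacent
if $uv\in E(G)$ or if $G$ contains a path $uxyv$ with $x,y\in D$.
If $J$ is independent in $K$, then, as $G$ is triangle-free, every edge of $G[D]$ has an end with no neighbor in $J$.
Hence, $\alpha(G)\geq q+\alpha(K)$.
In $K$, the vertices in $D_0$ have degree $\Delta$, and the vertices in $R$ have degree at most $\Delta(\Delta-1)$.
With $B=\Delta^2-\Delta+1$, the Caro--Wei bound $\alpha(K)\geq\sum_v 1/(d_K(v)+1)$ gives
$$\alpha(G)\geq q+\frac{|D_0|}{\Delta+1}+\frac{(\Delta-1)|D|}{\Delta B}.$$
We also have $\alpha(G)\geq q+|D_0|$. For $g=2\alpha(G)-|D|$, these two inequalities read
$$g+\frac{\Delta-1}{\Delta+1}|D_0|\geq \frac{2(\Delta-1)}{\Delta B}|D|\quad\mbox{and}\quad g\geq |D_0|.$$
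Together with $B\leq \Delta^2-1$, they imply
$$g\geq \frac{\Delta^2-1}{\Delta^2B}|D|\geq \frac{|D|}{B+1},$$
which is the stated lower bound.

\medskip

For the second statement, we may assume that $\Delta$ is large,
since $\alpha(G)\leq\diss(G)$ settles any finite set of degrees.
By a result of Erd\H{o}s \cite{er}, the Ramsey number $R(3,h)$ grows faster than linearly in $h$.
So we can fix a positive integer $h$ and a triangle-free graph $F$ on $\{1,\ldots,m\}$ with $m=8h$ and $\alpha(F)\leq h$.
By Bertrand's postulate, there is a prime $p$ with $\frac{\Delta}{8m}\leq p\leq \frac{\Delta}{4m}$,
and we may assume $p>\max\{m,s_0\}$.
We define a graph $G_0$ with vertex set $R\cup D$ as follows.
\begin{itemize}
\item Let $R=\mathbb{F}_p^2\times\{1,\ldots,m\}$. Join $(P,i)$ to $(P,i')$ whenever $ii'\in E(F)$.
\item For every triple $\tau=(\ell,e,j)\in{\cal L}\times\{e_1,e_2\}\times\{1,\ldots,h\}$,
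let $D$ contain two adjacent vertices $x_\tau$ and $y_\tau$.
\item Join $(P,i)$ to $x_\tau$ if $P+ie_2\in\ell$, and join $(P,i)$ to $y_\tau$ if $P+ie_2+e\in\ell$.
\end{itemize}
The set $D$ induces a matching with $q=2hp(p-1)$ edges, and $|R|=8hp^2\geq 2|D|$.
The vertices in $D$ have degree $mp+1$, and those in $R$ have degree at most $4h(p-1)+m-1$.
So the maximum degree of $G_0$ is at most $2mp\leq \Delta/2$.

The graph $G_0[R]$ consists of disjoint copies of $F$, so it contains no triangle.
Adjacent vertices in $R$ have no common neighbor in $D$, because $p>m$ and no line in ${\cal L}$ is vertical.
The vertices $x_\tau$ and $y_\tau$ have no common neighbor, because $\ell$ is not parallel to $e$.
Hence, $G_0$ is triangle-free.

\begin{claim}\label{calpha}
$\alpha(G_0)\leq q+ms_0$.
\end{claim}
\begin{proof}[Proof of Claim \ref{calpha}]
Let $I$ be an independent set in $G_0$, and let $S=I\cap R$.
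Since $|I\cap D|\leq q$, we may assume $|S|\geq ms_0$.
For some $i$, the set $T=\{P+ie_2:(P,i)\in S\}$ has at least $|S|/m\geq s_0$ elements.
If $\tau=(\ell,e,j)$ with $\ell\in{\cal L}_e(T)$, then both $x_\tau$ and $y_\tau$ have a neighbor in $S$,
and so neither of them lies in $I$.
By Lemma \ref{linc}, the number of such triples is at least $\min\{m|T|,hp^2\}$.
This is at least $|S|$, because $|S|\leq \alpha(F)p^2\leq hp^2$.
Therefore, $|I|\leq |S|+(q-|S|)=q$.
\end{proof}

Attach $\Delta-d_{G_0}(v)$ half-edges to every vertex $v$.
Their total number is even, because $G_0$ has even order.
At most $\Delta|D|$ of them are attached to $D$, and at least $\Delta|R|/2\geq \Delta|D|$ are attached to $R$.
So we can pair them in such a way that no new edge has both ends in $D$.
Lemma \ref{llift}, applied with $k=1$ and $c=|V(G_0)|$, now gives a triangle-free $\Delta$-regular graph $G$ with
$$\frac{\alpha(G)}{\diss(G)}\leq \frac{q+ms_0}{2q}=\frac12\left(1+\frac{4s_0}{p(p-1)}\right).$$
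Some component of $G$ satisfies the same inequality.
Since $p\geq \frac{\Delta}{8m}$, and $m$ and $s_0$ are absolute constants, the proof is complete.
\end{proof}

We have not determined the best factor for large connected graphs that are both cubic and triangle-free.
It is at least $\frac58$ by \cite{bppr}.
All but three $2$-connected triangle-free cubic graphs of order $n$ have independence number at least $3n/8$ \cite{cgj},
and for these graphs the edge count of \cite{bppr}, or ours with $c=\frac83$ and $j=1$, gives $\alpha(G)\geq\frac{9}{14}\diss(G)$.
We do not know whether $\frac{9}{14}$ can be replaced by $\frac23$ at the cost of finitely many further exceptions.

\end{document}
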